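# Stable Fluctuations Without Heavy Tails: High-Density Limits of Branching Systems in a Random Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojdecki, Gorostiza and Talarczyk obtained self-similar $(1+\beta)$-stable processes as high-density limits of occupation times of branching systems with infinite offspring variance. We prove that these processes also arise from systems with light tails, even with a bounded number of offspring. We consider critical branching random walk on $\mathbb Z^d$, $d\ge3$, in a non-lattice i.i.d. space-time environment. The stable index is the critical moment exponent $p$ of the associated directed polymer. Beyond the $L^2$ threshold, and for $p>1+2/d$, we prove three results. The limiting partition function has an exact power tail of index $p$. The density fluctuations converge to the solution of the heat equation driven by totally skewed $p$-stable white noise. If $d<2p/(p-1)$, the occupation time fluctuations converge in path space to the process of Bojdecki, Gorostiza and Talarczyk with $\beta=p-1$. The limit theorems also hold for the discrete stochastic heat equation, and so identify its fluctuations beyond the $L^2$ region.

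## 1. Introduction

Our starting point is the occupation time theory of the $(d,\alpha,\beta)$-branching system. Its particles perform independent symmetric $\alpha$-stable motions in $\mathbb R^d$ and branch critically, with an offspring law attracted to a stable law of index $1+\beta$. Bojdecki, Gorostiza and Talarczyk [4, 5] proved that for $d<\alpha(1+\beta)/\beta$ the occupation time fluctuations converge to a multiple of a self-similar stable process $\xi$ with long-range dependence. At and below the extinction border $d=\alpha/\beta$, they obtained this limit by letting the initial density grow.

In those theorems the stable index is prescribed by the offspring law. For finite variance, Gaussian limits are known to persist in interacting systems [3]. This raises the question of whether the stable processes are universal too. Can they come from a system with light tails, in which the dynamics produces the index? We show that they can, in the standard model of branching in a random environment (see [18]).

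Let $d\ge3$, and let $D$ be the transition operator of simple random walk on $\mathbb Z^d$. The *environment* is an i.i.d. family of random laws $\pi_{n,x}$ on $\{0,1,\dots\}$, indexed by $(n,x)\in\mathbb Z\times\mathbb Z^d$. Let $\eta_{n,x}$ and $s_{n,x}$ be the first and second moments of $\pi_{n,x}$. The initial particle numbers $N_0(x)$ are independent Poisson variables with mean $H$. At each time $n\ge1$ every particle makes one step of the walk. If it lands at $x$, it is replaced by a number of offspring with law $\pi_{n,x}$. Given the environment, all these choices are independent.

We assume $E\eta=1$, so that $EN_n(x)=H$. The conditional mean of $N_n$ given the environment is $HZ_n$, where
$$Z_0\equiv1,\qquad Z_n(x)=\eta_{n,x}\,DZ_{n-1}(x).\tag{1.1}$$
This is the discrete stochastic heat equation. By time reversal, $DZ_n(x)$ has the law of the directed polymer partition function $W_n$, which is the average of $\prod_{k=1}^n\eta_{k,S_k}$ over simple random walk paths $S$ from the origin. The sequence $W_n$ is a martingale. We denote its limit by $W$ and put
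$$p=\sup\{q\ge1:\ \sup\nolimits_nEW_n^q<\infty\}.\tag{1.2}$$

When $W_n$ is bounded in $L^2$, the large-scale fluctuations of (1.1) and of its continuum versions are Gaussian [8, 10, 16]. For super-Brownian motion in a weak random environment, see [7]. The weak disorder phase, in which $W$ is non-trivial, extends beyond the $L^2$ region, and there much less is known.

Junk [11] showed that $p\ge1+2/d$ in weak disorder. He also showed that beyond the $L^2$ region the sum of $Z_T-1$ against a test function of width $\sqrt T$ has size $T^{(d+2)/2p+o(1)}$. Junk and Lacoin [13] proved that $P(W>u)$ lies between two constant multiples of $u^{-p}$. These are the closest earlier results. They suggest a $p$-stable limit, but we know of no earlier proof that a limit exists.

We prove that it does, and that the occupation times of the particle system converge to $\xi$ with $\alpha=2$ and $\beta=p-1$. Under this correspondence, $p>1+2/d$ is exactly the persistence condition $d>\alpha/\beta$.

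The main difficulty is to pass from two-sided bounds to exact asymptotics. For products of finite random matrices this is Kesten's theorem [15]. Here the matrices are infinite, and mass can disperse. We prove a Liouville theorem for harmonic functions of the mass evolution, and then show that large values of the field occur in bounded clusters.

Several ingredients are borrowed. Lemmas 3.1–3.3 are versions of estimates of Junk and Lacoin [13, 14], and the quadratic form in Lemma 3.1 goes back to Carmona and Hu [6]. Lemma 3.4 is close to consequences of the local limit theorem of [12]. We prove all four lemmas in the form we need. The passage from regular variation and bounded clusters to stable limits follows the approach of [1, 9].

We write $\Rightarrow_f$ for convergence of finite-dimensional distributions. We write $\Rightarrow_C$ for convergence in law in $C([0,t_0],\mathbb R^{\mathbb Z^d})$ for every $t_0>0$, with the product topology on $\mathbb R^{\mathbb Z^d}$. Probabilities include the average over the environment. The letters $c,C$ denote positive constants that may change from line to line.

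## 2. Results

We assume the following throughout.

**(A1)** $E\eta=1$, $E\eta^4<\infty$ and $Es<\infty$. The ratios of positive points in the support of $\eta$ generate a dense subgroup of $(0,\infty)$.

**(A2)** $\operatorname{Var}(\eta)\sum_{k\ge1}D^{2k}(0,0)>1$.

**(A3)** $p>1+2/d$.

Condition (A2) says that the environment is strictly beyond the $L^2$ threshold. The moment and support conditions on $\eta$ hold, for example, for lognormal weights.

**Theorem 2.1.** *We have $p<2$, and $u^pP(W>u)$ converges to a finite positive limit as $u\to\infty$.*

Let $M$ be the independently scattered $p$-stable random measure on $\mathbb R_+\times\mathbb R^d$ with Lebesgue control measure and skewness $1$ [17]. Thus, for $w\in L^p$,
$$E\exp\Big\{i\int w\,dM\Big\}=\exp\Big\{-\int|w|^p\Big(1-i(\operatorname{sgn}w)\tan\frac{\pi p}2\Big)\,dr\,dx\Big\}.$$
Let $g_t$ and $\mathcal T_t$ be the density and semigroup of Brownian motion with covariance matrix $I/d$. The particle system is now taken with initial density $H=H_T$.

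**Theorem 2.2.** *There is $\kappa\in(0,\infty)$, depending only on $d$ and the law of $\eta$, with the following property. If $H_T\to\infty$, then, jointly in $t\ge0$ and $\varphi\in C_c(\mathbb R^d)$,*
$$\frac1{H_TT^{(d+2)/2p}}\sum_x\big(N_{\lfloor Tt\rfloor}(x)-H_T\big)\varphi\Big(\frac x{\sqrt T}\Big)\ \Rightarrow_f\ \kappa\int\mathbf 1_{[0,t]}(r)\,\mathcal T_{t-r}\varphi(x)\,M(dr\,dx).$$
*The same holds with $N_n/H_T$ replaced by $Z_n$.*

The limit is the mild solution of $\partial_tu=\frac1{2d}\Delta u+\kappa\dot M$ with $u(0)=0$.

We turn to occupation times. For $d<2p/(p-1)$, put
$$\xi_t=\int\Big(\mathbf 1_{[0,t]}(r)\int_r^tg_{u-r}(x)\,du\Big)M(dr\,dx),\qquad b=1+\frac{d+2}{2p}-\frac d2.$$
Up to a constant factor, $\xi$ is the process (2.1) of [5] with $\alpha=2$ and $\beta=p-1$. It is self-similar with index $b$. Define
$$X_T(t)=\frac1{H_TT^b}\sum_{1\le n\le Tt}(N_n-H_T)$$
when $Tt$ is an integer, and interpolate linearly.

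**Theorem 2.3.** *If $d<2p/(p-1)$ and $H_T\to\infty$, then $X_T\Rightarrow_C\kappa\lambda\xi$, where $\lambda$ is counting measure on $\mathbb Z^d$. The same holds with $N_n/H_T$ replaced by $Z_n$.*

**Remark 2.4.** (a) No growth rate is required of $H_T$.

(b) Since $p<2$, the dimension condition in Theorem 2.3 is automatic for $d=3,4$.

(c) For the usual one-parameter families of environments, $p\ge1+2/d$ in weak disorder, with equality at the critical point [11, 14]. For (A3) beyond the $L^2$ threshold in these families, see [12].

(d) We do not treat $p=1+2/d$, equality in (A2), lattice environments, particle systems of fixed density, or occupation times for $d\ge2p/(p-1)$.

The assumptions are compatible with bounded branching in every dimension $d\ge3$.

**Proposition 2.5.** *For every $q\in(1+2/d,2)$ there is an environment satisfying (A1)–(A3), with $p\ge q$, in which the number of offspring is bounded by a constant.*

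## 3. Proofs

### General scheme

Put $Y_n=DZ_{n-1}$ and $\zeta(n,x)=(\eta_{n,x}-1)Y_n(x)$. In lexicographic order, the $\zeta(n,x)$ are martingale differences. For a finitely supported function $\Phi$ on $\{n\ge1\}\times\mathbb Z^d$, iteration of (1.1) gives
$$\sum_{n,x}\Phi(n,x)(Z_n(x)-1)=\sum_{k\ge1,\,y}w(k,y)\zeta(k,y),\qquad w(k,\cdot)=\sum_{n\ge k\vee1}D^{n-k}\Phi(n,\cdot).\tag{3.1}$$
We will show that $\zeta$ rescales to $\kappa M$. After some moment estimates, we find the exact tails of the field. We then deduce the limit law of a large space-time block, add independent blocks, and compare $N_n/H$ with $Z_n$.

A *state* is a nonnegative $\mu\in\ell^1(\mathbb Z^d)$, and $|\cdot|$ is the $\ell^1$ norm. A state evolves by $\mu_0=\mu$ and $\mu_n=\eta_n\,D\mu_{n-1}$. We write $\mu_j^{k,y}$ for the result of $j$ steps when $\delta_y$ is started at time $k$. The mass $|\mu_n|$ is a uniformly integrable martingale, with limit $W(\mu)=\sum_x\mu(x)W(\delta_x)$. Put
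$$W_N^*(\mu)=\sup_{n\le N}|\mu_n|,\qquad\tau(u)=\inf\{n\ge0:|\mu_n|>u\},\qquad\sigma(u)=\inf\{n\ge0:\|\mu_n\|_\infty>u\}.$$
Let $W^*=W^*_\infty$ and $A_n(q)=E\|\mu_n^{0,0}\|_q^q$. By Jensen's inequality, for $q\ge1$,
$$E|\mu_n|^q\le|\mu|^qEW_n^q,\qquad E\|\mu_n\|_q^q\le|\mu|^qA_n(q).\tag{3.2}$$

If (1.1) is started at time $-m$ instead of $0$, then $Y_n(x)$ is a martingale in $m$, with the law of $(W_{n+m-1})_m$. Its limit $Y^\infty_n(x)$ is a stationary field. The family $(Y^\infty_n(x))_x$ has the law of $(W(\delta_x))_x$.

We use the von Bahr–Esseen inequality: $E|\sum X_i|^q\le2\sum E|X_i|^q$ for martingale differences $X_i$ and $1\le q\le2$. We also use the heat kernel bound $\|D^k\delta_0\|_q^q\le C(1+k)^{-d(q-1)/2}$.

### Moment estimates

The first lemma says that mass is unlikely to double without forming a peak.

**Lemma 3.1.** *For $\mu\ne0$ and $v>0$,*
$$P\big(|\mu_n|\ge2|\mu|\text{ for some }n\le\sigma(v)\big)\le Cv/|\mu|.$$
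*Moreover, $p<2$.*

*Proof.* By (A2), choose $R$ such that $c_0=\operatorname{Var}(\eta)\sum_{k=1}^RD^{2k}(0,0)-1>0$. Let $Q(\mu)=\sum_{k=1}^R\|D^k\mu\|_2^2$. Since
$$E\|D^k\mu_1\|_2^2=\|D^{k+1}\mu\|_2^2+\operatorname{Var}(\eta)D^{2k}(0,0)\|D\mu\|_2^2,$$
we have
$$EQ(\mu_1)\ge Q(\mu)+c_0\|D\mu\|_2^2.\tag{3.3}$$

We may assume $\sigma=\sigma(v)>0$. Let $I_N=E\sum_{n<\sigma\wedge N}\|D\mu_n\|_2^2$. Then $c_0I_N\le R\,E\|\mu_{\sigma\wedge N}\|_2^2$. For $n<\sigma$ we have $D\mu_n\le v$. Separating, at the last step, the sites with $\eta\le\Lambda$ gives
$$E\|\mu_{\sigma\wedge N}\|_2^2\le\Lambda v|\mu|+E[\eta^2;\eta>\Lambda]\,I_N.$$
For large $\Lambda$ this yields $I_N\le Cv|\mu|$. The variance of $|\mu_{\sigma\wedge N}|$ is $\operatorname{Var}(\eta)I_N$, so Doob's inequality proves the first claim.

Since $Q(\mu)\le R\|D\mu\|_2^2\le R\|\mu\|_2^2$, (3.3) implies $A_n(2)\to\infty$. On the other hand, $A_{m+n}(q)\ge A_m(q)A_n(q)$, because the $q$-th power of a sum dominates the sum of the $q$-th powers. For $q<p$ the sequence $A_n(q)$ is bounded, and hence at most $1$. If $p\ge2$, letting $q\uparrow2$ gives a contradiction. $\square$

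**Lemma 3.2.** *Let $u\ge|\mu|$, $\tau=\tau(u)$ and $N\le\infty$. Then*
$$E\big[|\mu_\tau|^4;\ \tau\le N,\ \tau<\infty\big]\le Cu^2E\big(W_N^*(\mu)\wedge u\big)^2.$$

*Proof.* It suffices to take $N<\infty$. Let $J$ be the left side, $I=E(W_N^*(\mu)\wedge u)^2$ and $X=|\mu_{\tau\wedge N}|$. For $n\le\tau$, the $n$-th increment of the mass has conditional fourth moment at most
$$C\|D\mu_{n-1}\|_2^4\le Cu^2\|D\mu_{n-1}\|_2^2.$$
Summing over $n$ gives $J\le8u^4P(\tau\le N)+Cu^2EX^2$. Also $u^2P(\tau\le N)\le I$ and $EX^2\le I+(JP(\tau\le N))^{1/2}$. Thus $J\le Cu^2I+Cu\sqrt{JI}$, which proves the lemma. $\square$

**Lemma 3.3.** *For every state $\mu$:*

*(a) $P(W^*(\mu)>u)\le C(|\mu|/u)^p$ for $u>0$.*

*(b) $E[|\mu_{\tau(u)}|^r;\tau(u)<\infty]\le C|\mu|^pu^{r-p}$ for $u\ge|\mu|$ and $0\le r\le4$.*

*(c) $P(\sigma(u)<\infty)\ge c(\|\mu\|_\infty/u)^p$ for $u\ge\|\mu\|_\infty$.*

*Proof.* First let $\mu=\delta_0$, and put $G(u)=P(W^*>u)$ and $\Pi(u)=P(\sigma(u)<\infty)$. The strong Markov property gives $\Pi(u)^k\le\Pi(u^k)\le C_qu^{-kq}$ for $u\ge1$ and $q<p$. Hence $\Pi(u)\le u^{-p}$.

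Stop at $\tau(u)$, where $u\ge1$, and distinguish whether the mass then exceeds $\Lambda u$. Lemmas 3.1 and 3.2 give
$$G(2\Lambda u)\le\Pi(vu)+CvG(u)+C\Lambda^{-4}u^{-2}E(W^*\wedge u)^2.\tag{3.4}$$
Let $\bar G(U)=\sup_{u\le U}u^pG(u)$. For $u\le U$ we have $E(W^*\wedge u)^2\le C\bar G(U)u^{2-p}$. Choosing $\Lambda$ large and then $v$ small, we obtain $\bar G(2\Lambda U)\le C+\bar G(U)/2$. So $\bar G$ is bounded.

For general $\mu$ we have $W^*(\mu)\le\sum_x\mu(x)W^*(\delta_x)$. Jensen's inequality for $x\mapsto(x-u)^+$ then gives (a). Part (b) follows from (a), Lemma 3.2 and Hölder's inequality.

Return to $\mu=\delta_0$. We claim that $E[|\mu_{\tau(u)}|^p;\tau(u)<\infty]\ge1$ for $u\ge1$. Otherwise, for some $p'\in(p,2)$, the corresponding $p'$-th moment is a number $\rho<1$. By (3.2), $EW_N^{p'}\le u^{p'}+\rho EW_N^{p'}$ for all $N$, contrary to (1.2).

The claim, Hölder's inequality and (b) with $r=4$ imply $G(u)\ge cu^{-p}$. Now (3.4) gives
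$$\Pi(vu)\ge(c\Lambda^{-p}-C\Lambda^{-4}-Cv)u^{-p}.$$
For suitable $\Lambda$ and $v$ this proves (c) for $\delta_0$. The general case follows by monotonicity in $\mu$. $\square$

**Lemma 3.4.** *Let $1+2/d<q<p$ and $0<\gamma<\gamma_q:=d(q-1)/2-1$. Then $\sum_nn^\gamma A_n(q)<\infty$, and*
$$E|W-W_n|^q\le C(1+n)^{-\gamma},\tag{3.5}$$
$$\sum_{n\ge0,\,x}P(\mu_n^{0,0}(x)>u)\le Cu^{-p},\qquad u>0.\tag{3.6}$$

*Proof.* Write $A_n=A_n(q)$, and first let $\mu=\delta_0$. The mass stopped at $\tau(u)$ is bounded in $L^2$ for every $u$. Hence $\sum_n\|D\mu_n\|_2^2<\infty$ a.s., and $\|\mu_n\|_\infty\to0$ in probability. Since
$$\|\mu_n\|_q^q\le\|\mu_n\|_\infty^{q-1}|\mu_n|\le|\mu_n|^q,$$
uniform integrability gives $A_n\to0$.

For any state $\mu$,
$$\mu_n=D^n\mu+\sum_{k=1}^n\sum_y(\eta_{k,y}-1)D^k\mu(y)\,\mu_{n-k}^{k,y}.$$
The summands are martingale differences when $k$ is read in decreasing order. Therefore $E\|\mu_n\|_q^q\le C\sum_{k=0}^n\|D^k\mu\|_q^qA_{n-k}$. Applying this with initial state $\mu_\ell^{0,0}$ gives
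$$A_{n+\ell}\le\sum_{k=0}^nz_kA_{n-k},\qquad z_k=C\min\{A_\ell,(1+k)^{-1-\gamma_q}\},$$
with $C$ independent of $\ell$.

Choose $\ell$ so that $\sum z_k<1/2$. Then choose $m$ so that $\sum z_k(1+(k+\ell)/m)^\gamma<3/4$. The sums $S_N=\sum_{n\le N}(m+n)^\gamma A_n$ satisfy $S_N\le S_\ell+\frac34S_N$, so they are bounded. The von Bahr–Esseen inequality now gives (3.5).

For $u\le1$, the left side of (3.6) is at most $u^{-q}\sum A_n\le Cu^{-p}$. For $u>1$, stop at $\tau(u)$ and use (3.2) and Lemma 3.3(b). $\square$

Put $f(x)=x^2\wedge|x|$.

**Lemma 3.5.** *Let $X=\sum_zw(z)(\eta_z-1)Y'_z$ be a finite sum over space-time sites. Suppose that $w$ is deterministic, that $Y'_z$ is determined before the time of $z$, and that $P(|Y_z'|>u)\le\Gamma u^{-p}$ for all $u>0$. Then*
$$Ef(X)\le C\Gamma\sum|w|^p,\qquad P(X^*>u)\le C\Gamma u^{-p}\sum|w|^p,$$
*where $X^*$ is the largest absolute partial sum in lexicographic order.*

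*Proof.* Split $X$ into two martingales according to whether $|w(z)Y'_z|\le1$. Since $1<p<2$, the second moment of the first is at most $C\Gamma\sum|w|^p$. The sum of the first absolute moments of the terms of the second obeys the same bound. Now use $f(x+y)\le4f(x)+4f(y)$, Doob's inequality and scaling. $\square$

By Lemma 3.3(a), this lemma applies to $Y$ and $Y^\infty$.

### Proof of Theorem 2.1

Let $\chi(x)=e^{-x}-1+x$ and $V(\mu)=E\chi(W(\mu))$. We will prove that $t^{-p}V(t\mu)$ converges as $t\downarrow0$.

*Step 1. Two harmonic functions.* The function $V$ is increasing, convex and translation invariant. The sequence $V(\mu_n)$ is a martingale closed by $\chi(W(\mu))$. We have
$$V(\mu)\le C|\mu|^p,\qquad V(\mu)\ge c\|\mu\|_\infty^p\quad\text{if }\|\mu\|_\infty\le1.\tag{3.7}$$
The upper bound follows from Lemma 3.3(a). For the lower bound, stop at $\sigma(1)$ and use Jensen's inequality and Lemma 3.3(c).

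Put $\nu'=(\mu-\nu)^+$ and $\theta=|\nu'|/(|\mu|+|\nu|)$. Convexity gives $V(\mu)-V(\nu)\le\theta V(\nu+\nu'/\theta)$. Thus
$$|V(\mu)-V(\nu)|\le C|\mu-\nu|(|\mu|+|\nu|)^{p-1}.\tag{3.8}$$
Let $u\ge|\mu|$, and let $\varsigma\le\tau(u)$ be a stopping time. On $\{\varsigma=\infty\}$ we have $W(\mu)\le u$, so
$$\big|V(\mu)-E[V(\mu_\varsigma);\varsigma<\infty]\big|\le C|\mu|^pu^{2-p}.\tag{3.9}$$

The averages
$$\frac1{\log N}\int_{1/N}^1t^{-p}V(t\mu)\frac{dt}t$$
satisfy (3.7) and (3.8) uniformly in $N$. Along a subsequence they therefore converge, at every state, to a function $h$. This function is translation invariant, satisfies (3.7) and (3.8), and is homogeneous of degree $p$. By (3.9), Lemma 3.2 and dominated convergence,
$$h(\mu)=Eh(\mu_n)=E[h(\mu_\varsigma);\varsigma<\infty].\tag{3.10}$$

*Step 2. A maximum principle.* Call $\mu\ne0$ *concentrated* if $|\mu|\le K\|\mu\|_\infty$. Let $\varsigma$ be the first time at which $\mu_n$ is concentrated or $|\mu_n|>2|\mu|$. Let $F$ be the event that $\varsigma<\infty$ and $\mu_\varsigma$ is not concentrated.

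Before $\varsigma$, all values of $\mu_n$ are at most $2|\mu|/K$. So $P(F)\le C/K$ by Lemma 3.1. By Lemma 3.2, $E[|\mu_\varsigma|^4;\varsigma<\infty]\le C|\mu|^4$. We can therefore fix $K$ so large that
$$E[|\mu_\varsigma|^p;F]\le\tfrac12|\mu|^p\qquad\text{for all }\mu.\tag{3.11}$$

Let $r_1$ and $r_2$ be the upper and lower limits of $V(\mu)/h(\mu)$ as $|\mu|\to0$ through concentrated states. They are finite by (3.7). Put
$$U_1=r_1h-V,\qquad U_2=V-r_2h,$$
and let $U$ denote either function. We claim that for every $\epsilon>0$,
$$U(\mu)\ge-\epsilon|\mu|^p-C_\epsilon|\mu|^4\qquad\text{for all states }\mu.\tag{3.12}$$

For concentrated states this follows from the definitions and (3.7). For all states it holds with $\epsilon$ replaced by $\omega+\epsilon$, where
$$\omega=\limsup_{|\mu|\to0}\frac{(-U(\mu))^+}{|\mu|^p}<\infty.$$
Apply these two bounds to $\mu_\varsigma$, off $F$ and on $F$ respectively. By (3.9)–(3.11),
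$$-U(\mu)\le\big(\tfrac12\omega+C\epsilon\big)|\mu|^p+C'_\epsilon|\mu|^4+C|\mu|^2.$$
Hence $\omega\le\omega/2$, and (3.12) follows.

*Step 3. Near equality at every small scale.* There is a constant $\Lambda$ such that, for all small $t$, some state $\nu$ satisfies
$$t\le\nu(0)\le|\nu|\le\Lambda t,\qquad U(\nu)\le o(t^p)\quad(t\to0).\tag{3.13}$$

Indeed, by the definition of $r_1$ and $r_2$, there is a concentrated $\mu$ with $m=|\mu|\le t$ and $U(\mu)\le tm^p$. Now let
$$\varsigma=\sigma(t)\wedge\tau(\Lambda t),\qquad F'=\{\varsigma<\infty,\ |\mu_\varsigma|\le\Lambda t\}.$$
By Lemma 3.3(a) and (c), $P(F')\ge c(m/t)^p$ for a fixed large $\Lambda$. Since $\tau(t)\le\varsigma\le\tau(\Lambda t)$, Lemma 3.3 also gives
$$E[|\mu_\varsigma|^r;\varsigma<\infty]\le Cm^pt^{r-p},\qquad0\le r\le4.$$

By (3.9) and (3.10), $E[U(\mu_\varsigma);\varsigma<\infty]\le o(1)m^p$. By (3.12), the negative part of $U(\mu_\varsigma)$ contributes only $o(1)m^p$. Thus $E[U(\mu_\varsigma);F']\le o(1)m^p$. A translate of one of the values of $\mu_\varsigma$ on $F'$ satisfies (3.13).

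*Step 4. A common target.* We construct a state $e\ne0$ with the following property. For each $\delta>0$, there are an integer $N$, a number $c_\delta>0$ and a positive multiple $e_\delta$ of $e$ such that
$$P\big(|\nu_N-e_\delta|\le\delta|e_\delta|\big)\ge c_\delta\qquad\text{whenever }1\le\nu(0)\le|\nu|\le\Lambda.\tag{3.14}$$

Choose support points $0<\eta_-<\eta_+$ of $\eta$ with $\eta_+>1$. Consider the deterministic environment equal to $\eta_+$ when $\|x\|_\infty\le R$ and $n+\sum_ix_i$ is even, and equal to $\eta_-$ elsewhere. Let $\mathcal H$ be its two-step evolution operator on $\ell^1$ of the even sublattice.

The operator $\mathcal H$ is a finite-rank perturbation of $\eta_-^2D^2$. Its matrix is irreducible and has positive diagonal. Restricting to paths in the box shows that, for large $R$, its spectral radius $\rho$ exceeds $(\eta_-\vee1)^2$. In particular, $\rho$ exceeds the essential spectral radius.

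The Perron–Frobenius theorem for such operators [19, Chapter V] gives $\rho^{-n}\mathcal H^n\to e\otimes e^*$ in norm, with $e$ and $e^*$ strictly positive. By the symmetry of $D$, $e^*$ is proportional to $e$ divided by the weights at even times. In particular $e^*\in\ell^1$. Extend $e$ and $e^*$ by zero to odd sites.

For $\nu$ as in (3.14) and even $j\ge2$, the number $j^{d/2}\langle e^*,D^j\nu\rangle$ lies in a compact interval $I\subset(0,\infty)$ independent of $j$ and $\nu$. This follows from $D^j(0,0)\ge cj^{-d/2}$ and $\|D^j\nu\|_\infty\le C\Lambda j^{-d/2}$.

By (A1), there are an even $j$, a number $t_1>0$, and finitely many sequences $(v_1,\dots,v_j)$ of positive support points such that, for every $x\in I$, one of them satisfies
$$|v_1\cdots v_j\,x/t_1-1|\le\delta/4.$$
To see this, approximate $1/I$ by finitely many elements of the dense group in (A1). Put these over a common denominator, and add one factor if needed to make $j$ even.

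Let $N=j+2n$, with $n$ large. Split $\nu=\nu'+\nu''$, where $\nu'$ is the restriction to $\|x\|_\infty\le2N$. Choose the sequence corresponding to $j^{d/2}\langle e^*,D^j\nu'\rangle$. Prescribe the spatially constant weights $v_1,\dots,v_j$ for the first $j$ steps, and the deterministic environment above for the next $2n$ steps.

Under these weights, the part of $\nu'$ on odd sites ends with mass $O(\eta_-^{2n})=o(\rho^n)$. So for large $n$, uniformly in $\nu$, the image of $\nu'$ is within $\delta|e_\delta|/2$ of
$$e_\delta=t_1j^{-d/2}\rho^ne.$$

Let $F''$ be the event that the actual weights are within $\epsilon$ of the prescribed ones for $1\le k\le N$ and $\|x\|_\infty\le3N$. For small $\epsilon$, on $F''$ we have $|\nu'_N-e_\delta|\le3\delta|e_\delta|/4$. Paths starting in the support of $\nu''$ do not reach the box of radius $R$. Since $F''$ is a product event,
$$E\big[|\nu_N''|\,\big|\,F''\big]\le C_\delta\big((\eta_-+\epsilon)\vee1\big)^{2n}=o(\rho^n).$$
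Thus the event in (3.14) has conditional probability at least $1/2$ given $F''$. Only finitely many prescriptions occur, and each $F''$ has positive probability. This proves (3.14).

*Step 5. The Liouville property.* Fix $\delta\in(0,1)$, and take $\nu$ from (3.13). We have $U(\nu)=EU(\nu_N)$. By (3.12), the positive part of $U(\nu_N)$ has expectation $o(t^p)$. By (3.14), applied to $\nu/t$, some state within $\delta t|e_\delta|$ of $te_\delta$ has $U\le o(t^p)$. Then (3.8) gives
$$U(te_\delta)\le C\delta t^p|e_\delta|^p+o(t^p).$$

Add the inequalities for $U_1$ and $U_2$, and let $t\to0$. We obtain $(r_1-r_2)h(e)\le C\delta|e|^p$. Since $h(e)>0$ and $\delta$ is arbitrary, $r_1=r_2$. Thus $U_1=-U_2$, and (3.12) shows that
$$t^{-p}V(t\mu)\to r_1h(\mu)\qquad(t\downarrow0)$$
for every state $\mu$. The definition of $h$ forces $r_1=1$.

*Step 6. Regular variation.* Let $\mathbf W=(W(\delta_x)-1)_{x\in B}$, where $B$ is finite. Take the sum of $n$ independent copies of $\mathbf W$, divided by $n^{1/p}$. By Step 5, its Laplace transform converges to $e^{h(\mu)}$ for all $\mu\ge0$ supported in $B$.

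These sums are centered and have bounded negative exponential moments, so they are tight. Their Laplace transforms identify the limit, which is strictly $p$-stable and has non-degenerate marginals. Hence $W$ is in the domain of normal attraction of a $p$-stable law. This proves the theorem. $\square$

Step 6 also gives a fact we need below. For every finitely supported real function $\nu$, with $W(\nu)=\sum_x\nu(x)W(\delta_x)$,
$$a^pE\big[e^{iW(\nu)/a}-1-iW(\nu)/a\big]\to\Psi(\nu)\qquad(a\to\infty),\tag{3.15}$$
where $\Psi$ is positively homogeneous of degree $p$. By Lemma 3.3(a), the left side is bounded by $C|\nu|^p$.

### The law of a block

Put $\epsilon_0=(2-p)/(2d)$ and $\gamma=(\gamma_p\wedge1)/2$. Fix $q\in(1+2/d,p)$ so close to $p$ that $\gamma_q>\gamma$ and $p-q<\epsilon_0\gamma/2$.

For large $a$, let $L=\lfloor a^{\epsilon_0}\rfloor$, let $B\subset\mathbb Z^d$ be a cube of side $L^2$, and put $n_B=L|B|$. Then
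$$|B|\le a^{2-p},\qquad n_Ba^{-p}\to0,\qquad a^{-q}L^{-\gamma/2}=o(a^{-p}).\tag{3.16}$$

Start from $\mu_0=\mathbf 1_B$ and put $Y^B_k=D\mu_{k-1}$. Define
$$S=|\mu_L|-|B|=\sum_{k\le L,\,y}(\eta_{k,y}-1)Y_k^B(y).$$
We have $Y^B\le Y$, with equality at distance more than $L$ from $B^c$. Also, $Y^B$ vanishes at distance more than $L$ from $B$.

**Proposition 3.6.** *There is $\kappa\in(0,\infty)$ such that, locally uniformly in $\theta$,*
$$\frac{a^p}{n_B}\big(Ee^{i\theta S/a}-1\big)\to\psi(\theta):=-\kappa^p|\theta|^p\Big(1-i(\operatorname{sgn}\theta)\tan\frac{\pi p}2\Big).$$

*Proof. Step 1. Large values form bounded clusters.* Let $u$ be a fixed multiple of $a$. Lemma 3.5 gives $P(W_L^*(\mathbf 1_B)>x)\le Cn_Bx^{-p}$ for $x\ge2|B|$. By (3.16) and Lemma 3.2, for large $a$,
$$E\big[|\mu_{\tau(u)}|^r;\tau(u)\le L\big]\le Cn_Bu^{r-p},\qquad0\le r\le4.\tag{3.17}$$

Let $v=\delta a$, with $\delta>0$ fixed. Call $(k,y)$, $k\le L$, an *exceedance* if $Y^B_k(y)>v$. Let $\mathcal N_m$ count the exceedances that have another exceedance at space-time sup-distance more than $m$. We claim that
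$$\lim_{m\to\infty}\limsup_{a\to\infty}v^pn_B^{-1}E\mathcal N_m=0.\tag{3.18}$$

Fix $\epsilon\in(0,1)$. All exceedances occur after $\tau(\epsilon v)$. Condition on the state $v\nu$ at that time, and count time from there. Put $\bar A_j=\sum_{n\ge j}A_n(q)$, and take $j\le j'\le m/2$. An exceedance counted by $\mathcal N_m$ falls in one of three classes.

- It occurs after time $j$. The expected number of these is at most $|\nu|^q\bar A_j$.
- It occurs by time $j$, and some exceedance occurs after time $j'$. The number of exceedances up to time $j$ is at most $\sum_{n<j}|\nu_n|$. By the Cauchy–Schwarz inequality, this class contributes at most $C_j|\nu|(|\nu|^q\bar A_{j'})^{1/2}$.
- It and a partner both occur by time $j'$, at spatial distance more than $2j'$. The two values then depend on disjoint parts of the environment. The expected number of such pairs is at most $(|\nu|^q\bar A_0)^2$.

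Integrating by means of (3.17) gives
$$v^pn_B^{-1}E\mathcal N_m\le C\epsilon^{q-p}\bar A_j+C_j\epsilon^{1+q/2-p}\bar A_{j'}^{1/2}+C\epsilon^{2q-p}.$$
Since $2q>p$, choosing $\epsilon$, then $j$, then $j'$ proves (3.18).

*Step 2. Existence of the limit.* Let $Q_J$ be a space-time cube of side $J$ whose first time is $1$, and put
$$X_J=\sum_{z\in Q_J}(\eta_z-1)Y_z^\infty.$$
This is a linear combination of finitely many of the $Y_1^\infty(x)$. The coefficients are centered, square integrable and independent of $Y^\infty_1$. By (3.15) and dominated convergence,
$$a^p\big(Ee^{i\theta X_J/a}-1\big)\to\psi_J(\theta),\tag{3.19}$$
where $\psi_J$ is positively homogeneous of degree $p$.

We compare $S$ with a sum over such cubes. If $ER=0$, then
$$\big|Ee^{i\theta(X+R)}-Ee^{i\theta X}\big|\le C_\theta\big\{(Ef(X)Ef(R))^{1/2}+Ef(R)\big\}.\tag{3.20}$$
This follows from the identity
$$e^{i(x+r)}-e^{ix}-ir=(e^{ix}-1)(e^{ir}-1)+(e^{ir}-1-ir).$$

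Partition the block into cubes of side $J$. Let $x_l$ be the sum of $(\eta_z-1)Y^B_z/a$ over the exceedances in the $l$-th cube. The omitted terms of $S/a$ form a martingale of variance at most $C\delta^{2-p}n_Ba^{-p}$. By Lemma 3.5 and (3.20), for $\delta\le1$,
$$\big|Ee^{i\theta S/a}-Ee^{i\theta\sum x_l}\big|\le C_\theta\delta^{1-p/2}n_Ba^{-p}.$$

If at most one cube contains an exceedance, then $e^{i\theta\sum x_l}-1=\sum(e^{i\theta x_l}-1)$. Otherwise the difference is at most three times the number of exceedances. In that case, each exceedance is counted by $\mathcal N_m$ or lies within distance $m$ of another cube. Thus the expected absolute difference is at most
$$3E\mathcal N_m+C(m/J)n_Bv^{-p}.$$

Next, restore the omitted terms in each cube separately. By (3.20), this changes $\sum_lE(e^{i\theta x_l}-1)$ by at most $C_\theta\delta^{1-p/2}n_Ba^{-p}$.

All but a vanishing fraction of the cubes have $\sqrt L\le k\le L$ and lie at distance more than $L$ from $B^c$. In these cubes we may replace $Y^B$ by $Y^\infty$. The error is $o(a^{-p})$ per cube, by (3.5), (3.16), (3.20) and $f(x)\le|x|^q$. Each remaining cube contributes $O(a^{-p})$.

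Combining these estimates with (3.19),
$$\limsup_{a\to\infty}\Big|\frac{a^p}{n_B}\big(Ee^{i\theta S/a}-1\big)-\frac{\psi_J(\theta)}{J^{d+1}}\Big|\le C_\theta\delta^{1-p/2}+C\delta^{-p}\Big(\limsup_{a\to\infty}\frac{v^pE\mathcal N_m}{n_B}+\frac mJ\Big).$$
Let $J\to\infty$, then $m\to\infty$, then $\delta\to0$. The two expressions compared on the left therefore converge to the same function $\psi$, which is positively homogeneous of degree $p$.

*Step 3. Identification.* By Step 2, the sum of $\lfloor a^p/n_B\rfloor$ independent copies of $S/a$ converges to a strictly $p$-stable law with exponent $\psi$, possibly degenerate. In particular, the convergence in Step 2 is locally uniform. The Lévy measure of this law is the vague limit of $a^pn_B^{-1}P(S/a\in\cdot)$. It does not charge $(-\infty,0)$, because $S\ge-|B|=-o(a)$.

It remains to show that the Lévy measure is nonzero. By Theorem 2.1, (3.5) and (3.16), the expected number of exceedances of level $a$ is at least $cn_Ba^{-p}$. Put $\tau=\tau(a)$. By (3.2), (3.17) and Hölder's inequality, this expected number is at most
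$$\bar A_0E\big[(|\mu_\tau|/a)^q;\tau\le L\big]\le C(n_Ba^{-p})^{q/4}P(\tau\le L)^{1-q/4}.$$
Hence $P(\tau\le L)\ge cn_Ba^{-p}$.

By (3.2) and the Paley–Zygmund inequality, $P(|\nu_n|>|\nu|/2)\ge c$ for all $\nu\ne0$ and all $n$. It follows that $P(S>a/4)\ge cn_Ba^{-p}$. $\square$

### Convergence of the noise

Put $a_T=T^{(d+2)/2p}$, so that $a_T^p=T^{1+d/2}$.

**Proposition 3.7.** *Let $w_T$ be finitely supported weights. Suppose that the step functions $w_T(\lceil Tr\rceil,\lfloor\sqrt Tx\rfloor)$ converge to $w$ in $L^p(\mathbb R_+\times\mathbb R^d)$. Then*
$$a_T^{-1}\sum_{k\ge1,\,y}w_T(k,y)\zeta(k,y)\ \Rightarrow\ \kappa\int w\,dM.$$

*Proof.* By Lemma 3.5, it suffices to treat $w_T(k,y)=w(k/T,y/\sqrt T)$ with $w$ continuous and compactly supported. Use the blocks above with $a=a_T$. By (A3), $L^2=o(\sqrt T)$.

Divide time into intervals of length $L$. Define $\widetilde Y$ like $Y$, but restart (1.1) from the constant $1$ at the beginning of each interval. By (3.5) and the von Bahr–Esseen inequality,
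$$E\Big|a_T^{-1}\sum w_T(\eta-1)(Y-\widetilde Y)\Big|^q\le Ca_T^{p-q}L^{-\gamma}\to0.$$

In each time interval, place cubes of side $L^2$ separated by corridors of width $2L+1$. The corresponding variables $S_l$ use disjoint parts of the environment. They are therefore independent copies of $S$. Let $w_l$ be the value of $w_T$ at a point of the $l$-th block.

The sites within distance $L$ of a corridor form a vanishing fraction of all sites. The oscillation of $w_T$ on a block tends to zero. So Lemma 3.5 gives
$$a_T^{-1}\Big(\sum w_T(\eta-1)\widetilde Y-\sum_lw_lS_l\Big)\to0\qquad\text{in probability}.$$
There are $(1+o(1))a_T^p/n_B$ blocks per unit of rescaled volume. By Proposition 3.6,
$$E\exp\Big\{\frac{i\theta}{a_T}\sum_lw_lS_l\Big\}\to\exp\int\psi(\theta w)\,dr\,dx.\qquad\square$$

### Comparison with the particle system

**Lemma 3.8.** *Let $R_n=N_n/H-Z_n$, and let $\Phi$ and $w$ be as in (3.1). Then*
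$$P\Big(\Big|\sum_{n,x}\Phi(n,x)R_n(x)\Big|>u\Big)\le CH^{-p/2}u^{-p}\sum_{k\ge0,\,y}|w(k,y)|^p.$$

*Proof.* Put $\varepsilon_0=R_0$ and $\varepsilon_k=R_k-\eta_kDR_{k-1}$. Given the environment, the $\varepsilon_k$ are martingale differences in $k$. Since the particles reproduce independently,
$$\operatorname{Var}\big(\langle\varepsilon_k,\phi\rangle\mid\text{environment}\big)\le H^{-1}\sum_yc_{k,y}\phi(y)^2,$$
where $c_{0,y}=1$ and $c_{k,y}=s_{k,y}Y_k(y)$ for $k\ge1$. The means of the $c_{k,y}$ are bounded.

We have $R_n(x)=\sum_{k\le n,\,y}\varepsilon_k(y)m_{k,y}$, with $m_{k,y}=\mu_{n-k}^{k,y}(x)$. Here $m_{k,y}$ is independent of $c_{k,y}$. By (3.6) and translation invariance, $\sum_{k,y}P(m_{k,y}>v)\le Cv^{-p}$.

Apply Chebyshev's inequality conditionally, on the event that all $m_{k,y}\le v$. This gives
$$P(|R_n(x)|>u)\le Cv^{-p}+Cv^{2-p}/(Hu^2).$$
With $v=u\sqrt H$, the bound becomes $CH^{-p/2}u^{-p}$. The same bound, with a larger constant, holds for $DR_n(x)$.

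Finally,
$$\sum\Phi R=\sum_{k\ge1,\,y}w(k,y)(\eta_{k,y}-1)DR_{k-1}(y)+\sum_{k\ge0,\,y}w(k,y)\varepsilon_k(y).$$
Lemma 3.5 bounds the first sum. The second has variance at most $CH^{-1}(\sum|w|^p)^{2/p}$, so Markov's inequality with exponent $p$ bounds it as required. $\square$

### Proof of Theorem 2.2

For the statement about $Z$, the weights in (3.1) are
$$w_T(k,\cdot)=\mathbf 1_{\{k\le Tt\}}D^{\lfloor Tt\rfloor-k}\big[\varphi(\cdot/\sqrt T)\big].$$
After rescaling, they converge almost everywhere to $\mathbf 1_{[0,t]}(r)\mathcal T_{t-r}\varphi(x)$, by the central limit theorem. They are bounded and have uniformly small $L^1$ tails, so they converge in $L^p$. Proposition 3.7 applies to any linear combination of such weights. Lemma 3.8 and $H_T\to\infty$ transfer the result to $N$. $\square$

### Proof of Theorem 2.3

Let $\varphi$ be a finitely supported function on $\mathbb Z^d$, and put $\vartheta=d(p-1)/(2p)$. The hypotheses say precisely that $1/p<\vartheta<1$. Also $b=1+1/p-\vartheta$ and $\|D^j\varphi\|_p\le C(1+j)^{-\vartheta}$.

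Since $T^{-b}=a_T^{-1}T^{d/2-1}$, the relevant weights are
$$w_T(k,\cdot)=T^{d/2-1}\sum_{k\le n\le Tt}D^{n-k}\varphi.$$
By Minkowski's inequality, the terms with $n-k\le\delta T$ have rescaled $L^p$ norm at most $C\delta^{1-\vartheta}+o(1)$. To the other terms we apply the local limit theorem and the Gaussian upper bound for the walk; summation over $n$ removes the parity constraint. Thus the rescaled weights converge in $L^p$ to
$$\langle\lambda,\varphi\rangle\,\mathbf 1_{[0,t]}(r)\int_r^tg_{u-r}(x)\,du.$$
Proposition 3.7 and Lemma 3.8 give convergence of the finite-dimensional distributions.

For tightness, let $0\le n_1<n_2$ and $\ell=n_2-n_1$. Since $\vartheta<1<p\vartheta$,
$$\sum_{k\ge0}\Big\|\sum_{n_1<n\le n_2,\ n\ge k}D^{n-k}\varphi\Big\|_p^p\le C\ell^{1+p(1-\vartheta)}+C\sum_{j\ge\ell}(\ell j^{-\vartheta})^p\le C\ell^{pb}.$$
Lemmas 3.5 and 3.8 therefore give
$$P\big(|\langle X_T(t_2)-X_T(t_1),\varphi\rangle|>u\big)\le Cu^{-p}|t_2-t_1|^{pb}$$
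at grid times. The bound extends to all times by linear interpolation, because $b<1$. As $pb>1$, tightness follows from [2, Theorem 12.3]. The same argument applies to $Z$. $\square$

### Proof of Proposition 2.5

Let $\Gamma=\sum_{k\ge0}\|D^k\delta_0\|_q^q$, which is finite. Apply the von Bahr–Esseen inequality to
$$\mu_n^{0,0}=D^n\delta_0+\sum_{k=1}^nD^{n-k}\big[(\eta_k-1)D\mu^{0,0}_{k-1}\big].$$
This gives
$$\sum_{n\le N}A_n(q)\le2\Gamma\Big(1+E|\eta-1|^q\sum_{n\le N}A_n(q)\Big).$$
If $2\Gamma E|\eta-1|^q<1$, then $\sum_nA_n(q)<\infty$. Hence $W_n$ is bounded in $L^q$, and $p\ge q$.

Let $\eta=\ell$ with probability $\ell^{-1-q/2}$. Otherwise let $\eta$ be uniform on an interval of length $1/\ell$, placed so that $E\eta=1$. As $\ell\to\infty$, we have $E|\eta-1|^q\to0$ and $\operatorname{Var}(\eta)\to\infty$. So (A1)–(A3) hold for large $\ell$ if we take the offspring law with mean $\eta$ supported on $\{\lfloor\eta\rfloor,\lceil\eta\rceil\}$. $\square$
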